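\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\w}{{\underline w}}
\newcommand{\dd}{{\underline d}}
\newcommand{\wa}{({\underline w},\alpha)}
\newcommand{\wdeg}{\deg_{\w}}
\newcommand{\wrank}{\rk_{\w}}
\newcommand{\Gwa}{\mathcal{G}_{\w,\alpha}}

\begin{document}

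\title{Dual spans on curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a polarized nodal curve of compact type. Brivio and Favale proved
that the moduli spaces of coherent systems of type $(r,d,k)$ on $C$, with
$k\ge r$, stabilize for large $\alpha$, and for $k=r+1$ they obtained an
irreducible component by the dual span construction. We give short direct
proofs of these results. The component is found without deformation theory and
without any stability theorem for smooth curves. We also show that one
dominance assertion in their theorem can fail when $C$ has a hyperelliptic
component, and we prove a corrected version.
\end{abstract}

\maketitle

\section*{Introduction}

A coherent system on a curve is a pair $(E,V)$, where $E$ is a torsion free
sheaf and $V$ is a space of global sections of $E$. Its stability depends on a
parameter $\alpha$ and, on a reducible curve, on a polarization $\w$. Moduli
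spaces were constructed by King and Newstead (\cite{KN}). Their behaviour for
large $\alpha$ is studied in \cite{BGMN} for smooth curves and in \cite{Bho}
for irreducible nodal curves. When $\dim V=\rk E+1$, the main tool is Butler's
dual span (\cite{But}), which relates such systems to linear series; see
\cite{BGMN}, \cite{BP} and \cite{BBN} for general curves.

Brivio and Favale (\cite{BF}) extended this theory to a curve $C$ of compact
type, with components $C_1,\dots,C_\gamma$ of genera $g_i\geq 2$, with $\delta$
nodes and with arithmetic genus $p$. The purpose of this paper is to simplify
the proofs of their Theorems A, B and C, the last of which is the main one.
Write $\Gwa(\underline r,d,k)$ for the moduli space of $\wa$-stable systems with
rank $r$ on each component, $\w$-degree $d$ and $\dim V=k$. Let $N$ be the least
common denominator of the weights of $\w$.

\begin{thmA}
Let $r\ge1$, $d\ge0$, $k\ge r$ be integers and put
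$\alpha_g=\frac Nk\bigl(dr+r^2(p-1)\bigr)$. For $\alpha\ge\alpha_g$, every
$\wa$-semistable system of multitype $(\underline r,d,k)$ is generically
generated. For $\alpha\ge k\alpha_g$, the space $\Gwa(\underline r,d,k)$ does not
depend on $\alpha$.
\end{thmA}

Now let $k=r+1$. Fix $\dd=(d_1,\dots,d_\gamma)$ with $d_i\ge\max(2g_i,g_i+r)$ and
put $d=\sum d_i$. The Brill--Noether numbers $\beta_C(1,d,r+1)$ and
$\beta_C(r,d,r+1)$ are both equal to
$$\beta=p+(r+1)(d-r-p).$$
For $s\in\{1,r\}$ we define in \eqref{eq:M} an explicit number $\alpha_s$. It is
smaller than the bound $(r+1)\alpha_g$ used in \cite{BF} for rank $s$. Let
$X_\dd\subseteq\Gwa(\underline1,d,r+1)$ be the locus of pairs $(L,W)$ with $L$ a
line bundle of multidegree $\dd$.

\begin{thmB}
For $\alpha>\alpha_1$, the closure $\overline{X_\dd}$ is an irreducible component
of $\Gwa(\underline1,d,r+1)$ of dimension $\beta$, and the moduli space is smooth
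at every point of $X_\dd$.
\end{thmB}

\begin{thmC}
Let $\alpha>\alpha_r$.
\begin{enumerate}
\item The dual span gives a birational map $\mathcal D$ from $\overline{X_\dd}$ to
an irreducible component $Y_\dd$ of $\Gwa(\underline r,d,r+1)$, of dimension
$\beta$. A general $(E,V)\in Y_\dd$ is a smooth point of the moduli space and is
generated, with $E$ locally free. Its restriction to $C_i$ is generated, of type
$(r,d_i,r+1)$, and $\alpha'$-stable for all $\alpha'>(r-1)d_i$.
\item Let $\pi_1,\pi_2$ be given by restriction to the components, and let $D_i$
be the dual span on $C_i$. Then the diagram
$$
\xymatrix@C=50pt{
\overline{X_\dd}\ar@{-->}[r]^-{\mathcal D}\ar@{-->}[d]_{\pi_1} &
Y_\dd\ar@{-->}[d]^{\pi_2}\\
\prod_i\mathcal G_{C_i,\alpha}(1,d_i,r+1)\ar@{-->}[r]_-{\prod D_i} &
\prod_i\mathcal G_{C_i,\alpha}(r,d_i,r+1)}
$$
commutes. The map $\pi_1$ is dominant. The map $\pi_2$ dominates the irreducible
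component $\prod_iY_{d_i}$ of its target, where $Y_{d_i}$ is the closure of the
image of $D_i$. The general fibres of both maps over their images have dimension
$\delta r(r+1)$.
\item The map $\pi_2$ dominates its whole target if, for each $i$, either $C_i$ is
a Petri curve or $d_i>r(g_i-r+1)$. It does not if some $C_i$ is hyperelliptic
and $d_i\le r(g_i-r+1)$.
\end{enumerate}
\end{thmC}

These statements contain Theorems A, B and C of \cite{BF}, including the detailed
forms \cite[Theorems 5.3--5.5]{BF}, with one necessary exception. It is asserted
there that $\pi_2$ always dominates the whole product, on the grounds that each
$D_i$ is birational. This is false in general, because the product can be
reducible: Remark \ref{rem:example} gives an example satisfying all the
hypotheses of \cite{BF}. By (2), the assertion holds exactly when the product is
irreducible.

The only earlier proof known to us is the one in \cite{BF}. It takes the
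stability of dual spans on each $C_i$ from \cite{BGMN}, and transfers it to $C$
through the estimates behind Theorem A. It then identifies the components by
deformation theory and Petri maps, and obtains dominance by computing a fibre.
We replace these steps by three observations.
\begin{itemize}
\item One slope estimate gives stability in ranks $1$ and $r$, on $C$ and on each
$C_i$. It does not use Theorem A.
\item The dual span exchanges two \emph{open} conditions on families. It is
therefore an isomorphism between open subschemes of the two moduli spaces, and
the first of these is open in a Grassmann bundle.
\item Maps $C_i\to\PP^r$ can be glued after moving them by projectivities. This
gives both non-emptiness and dominance.
\end{itemize}
For Theorem A we keep the strategy of \cite[Section 4]{BGMN} and \cite{BF}, but
reduce its three estimates to a single inequality.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:A} proves Theorem A.
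Sections \ref{sec:dual} and \ref{sec:moduli}, which are independent of Section
\ref{sec:A}, prove Theorem B and parts (1) and (2) of Theorem C. Section
\ref{sec:smooth} is needed only for the new part (3).

\section{Coherent systems on curves of compact type}
\label{sec:prelim}

We work over $\mathbb C$. The curve $C$ is projective, connected and nodal, its
components $C_i$ are smooth of genus $g_i\ge2$, and its dual graph is a tree. So
$\delta=\gamma-1$ and $p=\sum g_i$. \emph{We allow $\gamma=1$}, so that whatever
we prove for $C$ also holds for each $C_i$. We number the components so that, for
$i\ge2$, the curve $C_i$ meets $C_1\cup\dots\cup C_{i-1}$ in a single point $x_i$.
The points $x_2,\dots,x_\gamma$ are all the nodes.

A \emph{polarization} $\w$ consists of positive rational numbers
$w_1,\dots,w_\gamma$ with sum $1$. If a coherent sheaf $F$ has rank $r_i$ at the
generic point of $C_i$, we put
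$$\wrank F=\sum w_ir_i,\qquad \wdeg F=\chi(F)+(p-1)\wrank F.$$
Both are additive in exact sequences. For a vector bundle $E$, with
$E_i=E|_{C_i}$, the sequence
\begin{equation}\label{eq:norm}
0\to E\to\bigoplus_{i\ge1}E_i\to\bigoplus_{i\ge2}E|_{x_i}\to0
\end{equation}
gives $\wdeg E=\sum\deg E_i$. Recall that, on a smooth curve, a coherent sheaf
which is generically generated by global sections has non-negative degree.

A \emph{coherent system} is a pair $(E,V)$, with $E$ of depth one (that is,
torsion free) and $V\subseteq H^0(E)$. It has \emph{multitype}
$(\underline r,d,k)$ if $E$ has rank $r$ on every component, $\wdeg E=d$ and
$\dim V=k$. We write $E'$ for the subsheaf generated by $V$. The system is
\emph{generated} if $E'=E$, and \emph{generically generated} if $E/E'$ has finite
support. A \emph{subsystem} is a pair $(F,U)$ with $F\subseteq E$ and
$U\subseteq V\cap H^0(F)$; it is \emph{proper} if it differs from $(0,0)$ and
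$(E,V)$. For $\alpha>0$ put
$$\mu_{\w,\alpha}(E,V)=\frac{\wdeg E+\alpha\dim V}{\wrank E}.$$
The system is \emph{$\wa$-stable} if
$\mu_{\w,\alpha}(F,U)<\mu_{\w,\alpha}(E,V)$ for all proper subsystems, and
\emph{$\wa$-semistable} if the weak inequality holds. When $\gamma=1$ we omit
$\w$.

Let $T$ be a scheme and $q\colon C\times T\to T$ the projection. A \emph{family}
over $T$ is a map $q^*\mathcal V\to\mathcal E$ defining a coherent system on each
fibre, with $\mathcal V$ a vector bundle on $T$ and $\mathcal E$ flat over $T$.
Families are taken up to isomorphism and twist by line bundles on $T$.

We use the construction of moduli spaces in \cite{KN} in the following form. For
rational $\alpha>0$, stability is open in families, and stable systems of a given
multitype have a coarse moduli space $\Gwa(\underline r,d,k)$, which is the
geometric quotient of a scheme carrying a locally universal
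family.\footnote{Irrational $\alpha$ give nothing new. The values at which
stability can change are quotients of an integer by a non-zero integer of absolute
value at most $Nrk$, so they are rational and have no accumulation point.}
Geometric quotients restrict to invariant open subsets, so we have:
\begin{itemize}
\item[(M)] \emph{The stable systems satisfying a condition which is open in
families form an open subscheme of $\Gwa(\underline r,d,k)$. This subscheme is the
coarse moduli space for families of such systems.}
\end{itemize}

\section{Generically generated coherent systems}
\label{sec:A}

Fix $r,d,k$ as in Theorem A and put $c=dr+r^2(p-1)>0$, so that $k\alpha_g=Nc$. Set
$$a(F)=r\wdeg F-d\wrank F,\qquad b(F,U)=r\dim U-k\wrank F\in\tfrac1N\mathbb Z.$$
If $(F,U)$ is a proper subsystem of a system $(E,V)$ of multitype
$(\underline r,d,k)$, then $\mu_{\w,\alpha}(F,U)-\mu_{\w,\alpha}(E,V)$ has the same
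sign as $a(F)+\alpha\,b(F,U)$.

\begin{lemma}\label{lem:a}
Let $G$ be a coherent sheaf of rank at most $r$ on each component, generically
generated by its global sections. Then $a(G)>-c$.
\end{lemma}

\begin{proof}
If $G$ has finite support, then $a(G)\ge0$. Otherwise let $m\le r$ be its largest
rank, so that $h^0(G)\ge m$. A general $m$-tuple of sections generates $G$ at the
generic point of each component. It gives a map $\OO_C^m\to G$ whose cokernel has
finite support, so $h^1(G)\le mp$. Hence $\wdeg G>\chi(G)\ge-r(p-1)$, and the claim
follows from $\wrank G\le r$.
\end{proof}

The next statement implies Theorem A, since the condition in (2) does not involve
$\alpha$. This condition is property $(\star)$ of \cite{BF}.

\begin{theorem}
Let $(E,V)$ have multitype $(\underline r,d,k)$.
\begin{enumerate}
\item If it is $\wa$-semistable and $\alpha\ge\alpha_g$, it is generically
generated.
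\item For $\alpha\ge k\alpha_g$, it is $\wa$-stable if and only if every proper
subsystem has either $b<0$, or $b=0$ and $a<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $(E,V)$ is not generically generated, then $b(E',V)=k(r-\wrank E')\ge k/N$.
By Lemma \ref{lem:a}, $a(E')+\alpha b(E',V)>-c+\alpha k/N\ge0$.

(2) Suppose that $b(F,U)>0$ for some subsystem. This remains true if we replace
$F$ by the subsheaf generated by $U$. Then $a+\alpha b>-c+\alpha/N\ge0$ by Lemma
\ref{lem:a}, so both conditions fail.

Suppose instead that $b\le0$ for all subsystems. Taking $(E',V)$, we see that
$(E,V)$ is generically generated. So Lemma \ref{lem:a} applies to every quotient
$E/F$, and gives $a(F)=-a(E/F)<c$. Thus $a+\alpha b<c-\alpha/N\le0$ whenever $b<0$.
Stability therefore means that $a<0$ for the proper subsystems with $b=0$.
\end{proof}

\section{Dual spans and their stability}
\label{sec:dual}

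Fix $r\ge1$ and positive integers $d_1,\dots,d_\gamma$ with sum $d$. Let
$s\in\{1,r\}$.

\begin{definition}
Let $E$ be a vector bundle of rank $s$ and multidegree $\dd$, generated by a space
$V$ of dimension $r+1$. We call $(E,V)$ non-degenerate if, for every $i$, the map
$V\to H^0(E_i)$ is injective and $H^0(E_i^*)=0$.
\end{definition}

Being non-degenerate is open in families of coherent systems. Indeed, local
freeness and generation are open, the multidegree is then locally constant, and
the last two conditions are open by semicontinuity. A family of non-degenerate
systems on $C$ restricts to one on each $C_i$. For $s=1$ the vanishing of
$H^0(E_i^*)$ is automatic. In that case a non-degenerate system is the same as a
morphism $C\to\PP^r$ of multidegree $\dd$ which sends no component into a
hyperplane, taken up to projectivities.

A family of non-degenerate systems gives two exact sequences of vector bundles on
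$C\times T$, dual to each other:
\begin{equation}\label{eq:dual}
0\to\mathcal K\to q^*\mathcal V\to\mathcal E\to0,\qquad
0\to\mathcal E^*\to q^*\mathcal V^*\to\mathcal K^*\to0.
\end{equation}
Following \cite{But}, we call $q^*\mathcal V^*\to\mathcal K^*$ its \emph{dual span}.

\begin{lemma}\label{lem:dual}
The dual span is a bijection between families of non-degenerate systems of
multidegree $\dd$ of rank $1$ and those of rank $r$. It commutes with base change
and with restriction to each $C_i$.
\end{lemma}

\begin{proof}
On a fibre, $K^*$ has rank $r+1-s$ and determinant $\det E$. The two conditions on
$C_i$ read $H^0(K_i)=0$ and $H^0(E_i^*)=0$, so passing from one sequence in
\eqref{eq:dual} to the other exchanges them. In particular $V^*$ injects into
$H^0(K^*)$, and $(K^*,V^*)$ is a non-degenerate coherent system. Dualizing twice
returns the original family. Finally, exact sequences of vector bundles and their
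duals are preserved by pullbacks and by twists.
\end{proof}

We now define
\begin{equation}\label{eq:M}
M=p-1+\max_i\frac{d_i+1-g_i}{w_i},\qquad \alpha_s=sM-d.
\end{equation}
The maximum is at least the $\w$-weighted mean $d+\gamma-p$, and at most $Nd$. So
$d\le M\le Nd+p-1$, and
\begin{equation}\label{eq:compare}
(s-1)d\ \le\ \alpha_s\ <\ N\bigl(ds+s^2(p-1)\bigr).
\end{equation}
The right-hand side is $(r+1)\alpha_g$ for the multitype $(\underline s,d,r+1)$.
Note that $\alpha_1\le\alpha_r$, and that $\alpha_s=(s-1)d$ when $C$ is smooth.

The use of the condition $H^0(E^*)=0$ to obtain stability for large $\alpha$ is
known on smooth curves; see \cite{BP} and \cite[Proposition 3.5]{BBN}. The
following version works directly on $C$.

\begin{proposition}\label{prop:stable}
A non-degenerate system $(E,V)$ of rank $s$ is $\wa$-stable for all
$\alpha>\alpha_s$.
\end{proposition}

\begin{proof}
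Let $(F,U)$ be a proper subsystem. Let $F_i$ be the image of $F$ in $E_i$, and $r_i$
its rank. Since $V$ generates $E$, we have $U\ne V$, so $h=\dim U\le r$. We claim
that
\begin{equation}\label{eq:rank}
r_i\ge\min(h,s)\quad\text{for all }i.
\end{equation}
For $s=1$ this holds because $U$ injects into $H^0(F_i)$. For $s=r$, the kernel $K_i$
of $V\otimes\OO_{C_i}\to E_i$ is a line bundle. It is not contained in
$U\otimes\OO_{C_i}$, since $E_i$ has no non-zero map to $(V/U)\otimes\OO_{C_i}$. So
$U$ injects into the general fibre of $E_i$, which proves the claim. As
$\min(h,s)\ge hs/r$, we obtain $h/\wrank F\le r/s$.

Next, $E_i/F_i$ is globally generated, so $\deg F_i\le d_i$. Since $F_i=0$ when
$r_i=0$, we have $\deg F_i\le r_id_i$ in all cases. The inclusion
$F\subseteq\bigoplus F_i$ is an equality away from the nodes, so
$$\chi(F)\le\sum\chi(F_i)\le\sum r_i(d_i+1-g_i)\le(M-p+1)\wrank F.$$
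That is, $\wdeg F/\wrank F\le M$. For $\alpha>sM-d$ the two bounds give
$$\mu_{\w,\alpha}(F,U)\le M+\frac{\alpha r}s<\frac{d+\alpha(r+1)}s
=\mu_{\w,\alpha}(E,V),$$
as required.
\end{proof}

\section{Components of the moduli spaces of type $(r,d,r+1)$}
\label{sec:moduli}

From now on we assume $d_i\ge\max(2g_i,g_i+r)$. Every line bundle of degree $d_i$ on
$C_i$ is then globally generated, with $h^1=0$ and $h^0\ge r+1$. We begin with a
standard gluing argument for maps to a homogeneous space.

\begin{lemma}\label{lem:glue}
Each $C_i$ carries a non-degenerate system of rank $1$ and degree $d_i$. Any
collection of such systems, one on each component, is the restriction of a
non-degenerate system on $C$.
\end{lemma}

\begin{proof}
A line bundle of degree $d_i$ on $C_i$ has two sections with no common zero. Any
$(r+1)$-dimensional space of sections containing them proves the first claim.

Represent the given systems by morphisms $f_i\colon C_i\to\PP^r$. For
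$i=2,\dots,\gamma$ in turn, compose $f_i$ with a projectivity so that $f_i(x_i)$
becomes the point already assigned to $x_i$. The resulting maps agree at all the
nodes, so they define the required morphism $C\to\PP^r$.
\end{proof}

The closure of a non-empty irreducible open subset is an irreducible component.
Hence Theorem B follows from the next result, whose proof is the classical
construction of varieties of linear series (\cite[Chapter IV, \S3]{ACGH}).

\begin{theorem}\label{thm:B}
For $\alpha>\alpha_1$, the locus $X_\dd$ is a non-empty, smooth and irreducible open
subscheme of $\Gwa(\underline1,d,r+1)$, of dimension $\beta$.
\end{theorem}

\begin{proof}
It is open by (M), and non-empty by Lemma \ref{lem:glue} and Proposition
\ref{prop:stable}.

The variety $J=\Pic^\dd(C)\simeq\prod\Pic^{d_i}(C_i)$ is smooth and irreducible of
dimension $p$. Let $L\in J$. Since each $L_i$ is globally generated, we can choose
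sections of $L_1,\dots,L_\gamma$ in turn with any prescribed differences at
$x_2,\dots,x_\gamma$. So \eqref{eq:norm} gives $H^1(L)=\bigoplus H^1(L_i)=0$.

Therefore, if $\mathcal P$ is a Poincar\'e bundle on $C\times J$, then $q_*\mathcal P$
is locally free of rank $d+1-p$ and commutes with base change. A family over $T$ of
pairs $(L,W)$, with $L\in J$ and $\dim W=r+1$, is thus the same as a morphism
$f\colon T\to J$ together with a subbundle of $f^*q_*\mathcal P$ of rank $r+1$. So
these families are represented by the Grassmann bundle $\Gr(r+1,q_*\mathcal P)$, which
is smooth and irreducible of dimension $\beta$. By (M), $X_\dd$ is isomorphic to its
open subset of stable systems.
\end{proof}

Let $\alpha>\alpha_r$. By \eqref{eq:compare} we also have $\alpha>(r-1)d_i$, so
Proposition \ref{prop:stable} applies on $C$ and on each $C_i$. By (M), for
$s\in\{1,r\}$ the non-degenerate systems form open subschemes
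$$\UU_s(C)\subseteq\Gwa(\underline s,d,r+1),\qquad
\UU_s(C_i)\subseteq\mathcal G_{C_i,\alpha}(s,d_i,r+1),$$
and these are the coarse moduli spaces for all families of non-degenerate systems of
the given rank and degrees.

\begin{theorem}\label{thm:C}
For $\alpha>\alpha_r$, dual span and restriction give a commutative diagram of
morphisms
$$
\xymatrix@C=50pt{
\UU_1(C)\ar[r]^-{\mathcal D}\ar[d]_{\pi_1} & \UU_r(C)\ar[d]^{\pi_2}\\
\prod_i\UU_1(C_i)\ar[r]_-{\prod D_i} & \prod_i\UU_r(C_i)}
$$
between non-empty, smooth and irreducible varieties. The horizontal maps are
isomorphisms. The vertical maps are surjective, with general fibres of dimension
$\delta r(r+1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual}, the corresponding diagram of functors commutes and its
horizontal arrows are isomorphisms. The same then holds for the coarse moduli spaces.
By Lemma \ref{lem:glue}, the spaces are non-empty and $\pi_1$ is surjective; hence so
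is $\pi_2$. By Theorem \ref{thm:B}, applied to $C$ and to $C_i$, the spaces $\UU_1(C)$
and $\UU_1(C_i)$ are smooth and irreducible, of dimensions $\beta$ and
$\beta_i=g_i+(r+1)(d_i-r-g_i)$. So the general fibres have dimension
$\beta-\sum\beta_i=(\gamma-1)r(r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem C, parts (1) and (2)]
Let $Y_\dd$ and $Y_{d_i}$ be the closures of $\UU_r(C)$ and $\UU_r(C_i)$. They are
irreducible components, being closures of non-empty irreducible open sets. Every point
of $\UU_r(C)$ has the properties listed in (1); the stability of its restrictions is
Proposition \ref{prop:stable} on $C_i$. By Theorem \ref{thm:B}, $\UU_1(C)$ is dense in
$\overline{X_\dd}$ and $\UU_1(C_i)$ is dense in $X_{d_i}$. The latter is all of
$\mathcal G_{C_i,\alpha}(1,d_i,r+1)$, because $C_i$ is smooth. The remaining assertions
now follow from Theorem \ref{thm:C}.
\end{proof}

\section{Irreducibility on smooth curves}
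\label{sec:smooth}

By part (2) of Theorem C, the map $\pi_2$ dominates its whole target if and only if
every $\mathcal G_{C_i,\alpha}(r,d_i,r+1)$ is irreducible. So in this section $C$ is
smooth of genus $g\ge2$, with $d\ge\max(2g,g+r)$ and $\alpha>(r-1)d$. We write
$\mathcal G=\mathcal G_{C,\alpha}(r,d,r+1)$.

The following lemma, and the stratification used after it, appear for Petri curves in
\cite[Theorem 3.1 and Section 4]{BBN}. We need them on an arbitrary curve.

\begin{lemma}\label{lem:smooth}
A system $(E,V)$ of type $(r,d,r+1)$ is $\alpha$-stable if and only if $(E',V)$ is
non-degenerate of rank $r$ (and of some degree $e\le d$).
\end{lemma}

\begin{proof}
Assume that $(E',V)$ is non-degenerate of rank $r$, and let $(F,U)$ be a proper
subsystem of $(E,V)$. If $U=V$, then $F$ has rank $r$ and degree less than $d$, so it
does not destabilize. Otherwise \eqref{eq:rank}, applied to $(F\cap E',U)$, gives
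$\dim U\le\rk F$. Also $\deg F\le d$, since $E/F$ is generically generated. So
$\mu_\alpha(F,U)\le d+\alpha<\mu_\alpha(E,V)$.

Conversely, assume that $\rk E'<r$ or that there is a non-zero map $E'\to\OO_C$. Then
some hyperplane $U\subset V$ generates a subsheaf $F$ with $0<\rk F<r$: in the first
case take any hyperplane, and in the second take the kernel of $V\to H^0(\OO_C)$. Since
$\deg F\ge0$, we get $\mu_\alpha(F,U)\ge\alpha r/(r-1)>\mu_\alpha(E,V)$.
\end{proof}

For the irreducibility statement below, and nowhere else, we use three known facts.
\begin{enumerate}
\item[(i)] Every component of $\mathcal G$ has dimension at least $\beta$
(\cite[Corollary 3.6]{BGMN}).
\item[(ii)] The variety $G^r_e(C)$ of linear series has dimension $g+(r+1)(e-r-g)$ at
each non-special series, and at every point if $C$ is a Petri curve
(\cite[Chapter IV, \S4]{ACGH}).
\item[(iii)] Special line bundles of degree $e$ with $h^0=j+1\ge2$ satisfy $e\ge2j$ and
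form a locus of dimension at most $e-2j$. These are the theorems of Clifford and Martens,
combined with Serre duality (\cite[Chapter III, \S1 and Chapter IV, \S5]{ACGH}).
\end{enumerate}

The next proposition proves part (3) of Theorem C.

\begin{proposition}\label{prop:irr}
If $C$ is hyperelliptic and $d\le r(g-r+1)$, then $\mathcal G$ is reducible. If $C$ is a
Petri curve, or if $d>r(g-r+1)$, then $\mathcal G$ is irreducible.
\end{proposition}

\begin{proof}
Let $\Sigma_e\subseteq\mathcal G$ be the locus where $\deg E'=e$. Then $\Sigma_d=\UU_r(C)$
is open and irreducible of dimension $\beta$. Let $B_e\subseteq G^r_e(C)$ be the open set
of base point free series. By Lemmas \ref{lem:dual} and \ref{lem:smooth}, a point of
$\Sigma_e$ is given by a point of $B_e$, with dual span $(E',V)$, and a subsheaf
$E^*\subseteq(E')^*$ of colength $d-e$. Different data give different points, since the
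stable system $(E',V)$ has only scalar automorphisms. Thus $\Sigma_e$ is the image, under
an injective morphism, of a relative Quot scheme over $B_e$. Its fibres parametrize
quotients of length $d-e$ of a bundle of rank $r$, and so have dimension $r(d-e)$. Hence,
whenever $B_e\ne\emptyset$,
\begin{equation}\label{eq:strata}
\dim\Sigma_e=\dim B_e+r(d-e).
\end{equation}
We will compare this with the identity
\begin{equation}\label{eq:beta}
\beta-r(d-2r)=d-r(g-r+1).
\end{equation}

Let $C$ be hyperelliptic, with $d\le r(g-r+1)$. Since $d\ge2g$, this forces $r<g$, so
$2r<d$. The double cover $C\to\PP^1$, followed by the rational normal curve in $\PP^r$,
gives a point of $B_{2r}$. So $\dim\Sigma_{2r}\ge r(d-2r)\ge\beta$. As $\Sigma_{2r}$ is
disjoint from $\Sigma_d$, and the boundary of $\Sigma_d$ has dimension less than $\beta$,
the open set $\Sigma_d$ is not dense. Thus $\mathcal G$ is reducible.

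For the second claim it suffices, by (i), to show that $\dim\Sigma_e<\beta$ for $e<d$. By
\eqref{eq:strata}, the series covered by (ii) contribute dimension at most $\beta-(d-e)$.
This settles the case of Petri curves. By (iii), the series with $L$ special and
$h^0(L)=j+1$ contribute at most
\begin{align*}
(e-2j)+(r+1)(j-r)+r(d-e)&=rd-r(r+1)-(r-1)(e-j)\\
&\le r(d-2r),
\end{align*}
because $e-j\ge j\ge r$. By \eqref{eq:beta}, this is less than $\beta$ when $d>r(g-r+1)$.
\end{proof}

\begin{remark}\label{rem:example}
Take $r=3$ and a curve of compact type whose component $C_1$ is hyperelliptic of genus
$7$, with hyperelliptic line bundle $H$. The degree $d_1=15$ satisfies the hypothesis
$d_1\ge\max(2g_1+1,g_1+r)$ of \cite{BF}; choose the other $d_i$ to satisfy it too. The
dual spans form an irreducible open subset of $\mathcal G_{C_1,\alpha}(3,15,4)$ of
dimension $27$. The systems for which $(E',V)$ is the dual span of the series
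$|H^{\otimes3}|$ form a disjoint family, also of dimension $3(15-6)=27$. So $D_1$ and
$\pi_2$ are not dominant, however large $\alpha$ is.
\end{remark}

\begin{thebibliography}{BGMN03}

\bibitem[ACGH85]{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\emph{Geometry of algebraic curves, Vol. I},
Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[Bho09]{Bho}
U. N. Bhosle, \emph{Coherent systems on a nodal curve},
in: Moduli spaces and vector bundles, London Math. Soc. Lecture Note Ser. 359,
Cambridge Univ. Press, 2009.

\bibitem[BBN08]{BBN}
U. N. Bhosle, L. Brambila-Paz and P. E. Newstead,
\emph{On coherent systems of type $(n,d,n+1)$ on Petri curves},
Manuscripta Math. 126 (2008), 409--441; arXiv:0712.2215.

\bibitem[BGMN03]{BGMN}
S. B. Bradlow, O. Garc\'ia-Prada, V. Mu\~noz and P. E. Newstead,
\emph{Coherent systems and Brill--Noether theory},
Internat. J. Math. 14 (2003), 683--733; arXiv:math/0205317.

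\bibitem[BP08]{BP}
L. Brambila-Paz, \emph{Non-emptiness of moduli spaces of coherent systems},
Internat. J. Math. 19 (2008); arXiv:math/0412285.

\bibitem[BF20]{BF}
S. Brivio and F. F. Favale, \emph{Coherent systems on curves of compact type},
arXiv:2004.02529 (2020). Statements and numbering refer to the arXiv text.

\bibitem[But97]{But}
D. C. Butler, \emph{Birational maps of moduli of Brill--Noether pairs},
arXiv:alg-geom/9705009 (1997).

\bibitem[KN95]{KN}
A. D. King and P. E. Newstead,
\emph{Moduli of Brill--Noether pairs on algebraic curves},
Internat. J. Math. 6 (1995), 733--748; arXiv:alg-geom/9408005.

\end{thebibliography}

\end{document}
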